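\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[text={6.5in,8.5in},centering]{geometry}
\usepackage{enumitem,booktabs,float}
\usepackage[dvipsnames]{xcolor}
\usepackage[linktocpage=true,colorlinks=true,citecolor=teal,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\HSP}{\operatorname{HSP}}
\newcommand{\Con}{\operatorname{Con}}
\newcommand{\Eq}{\operatorname{Eq}}
\newcommand{\lp}{\mathsf p}
\newcommand{\lqq}{\mathsf q}

\begin{document}

\title{Congruence identities are undecidable for finite algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
One can decide whether a finite algebra generates a congruence distributive or a congruence modular variety. We exhibit a single lattice identity for which the corresponding problem is undecidable, and in fact $\Pi^0_1$-complete. The identity follows from the modular law. Undecidability holds in a fixed finite signature, for direct products of an algebra generating a congruence distributive variety with the cyclic group of order four. It persists when only the congruence classes of a constant $0$ are compared. Consequently, the number of steps of congruence generation needed to detect a failure of the identity has no computable bound. The proof encodes the domino problem in the existence of terms which perform all the steps of a long chain at once.
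\end{abstract}

\maketitle

\section{Introduction}

A variety satisfies a lattice identity as a \emph{congruence identity} if the identity holds in the congruence lattice of each of its members. For the distributive and modular laws, the theorems of J\'onsson \cite{Jon67} and Day \cite{Day69} reduce this requirement to a calculation in the free algebra on three or four generators. When the variety is generated by a finite algebra $A$, these free algebras are finite, so both properties can be decided from the operation tables of $A$. Can every congruence identity be decided from the tables?

The difficulty is the number of steps in a join of congruences:
\begin{equation}\label{EqJoin}
\beta\vee\gamma=\bigcup_{k\geqslant2}
\underbrace{\beta\circ\gamma\circ\beta\circ\cdots}_{k\text{ factors}}.
\end{equation}
For a lattice term $\lp$, let $\lp^{(k)}$ be obtained by replacing every join with the composite of $k$ factors. An inequality $\lp\leqslant\lqq$ holds for congruences precisely when
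\begin{equation}\label{EqApprox}
\lp^{(k)}\subseteq\lqq
\end{equation}
holds for every $k$. Wille \cite{Wil70} and Pixley \cite{Pix72} showed that, for each fixed $k$, the validity of \eqref{EqApprox} throughout a variety is equivalent to one explicit instance of it in a finitely generated free algebra. Each inclusion is therefore decidable in $\HSP(A)$. What remains is to know how many of them must be checked.

Our starting point is the study by Caviglia, Goswami, Janelidze, Mesiti and Shaumbwa \cite{CGJMS26} of uniform bounds on generation processes. They split Mal'tsev's criterion for a congruence class into two closure conditions. Each is governed by a reflexive compatible relation, or \emph{semicongruence}, and each gives a rank counting the steps needed throughout a variety. They show that $n$-permutability bounds both ranks, that finite algebras realize all positive finite pairs of ranks, and that tests with a bounded number of steps detect many structural properties \cite[Theorems~3.1 and~3.3 and Section~5]{CGJMS26}. We ask how many steps are needed to detect a congruence identity, and find that for finite algebras no computable number suffices.

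Our \emph{undecidability theorem} (Theorem~\ref{ThmMain}) concerns one explicit identity in eight variables, displayed as \eqref{EqE} below. It states that
\begin{equation}\label{EqIntroSet}
\{A\mid A\text{ is finite and }\HSP(A)\text{ satisfies \eqref{EqE} as a congruence identity}\}
\end{equation}
is $\Pi^0_1$-complete. The algebras used have a fixed finite signature and are direct products $H\times Z$. Here $H$ generates a congruence distributive variety, and $Z$ is term-equivalent to the cyclic group of order four. Since \eqref{EqE} follows from the modular law, it holds in both $\HSP(H)$ and $\HSP(Z)$. The undecidable question is whether it holds in their join. In these examples a failure is always visible in the congruence classes of $0$, which are the normal sets of \cite{CGJMS26}.

The earlier results on this question are positive. In a congruence $n$-permutable variety one has $\lp=\lp^{(n)}$. Cz\'edli and Horv\'ath \cite{CH03} gave a Mal'tsev condition for every identity implying modularity, and Cz\'edli, Horv\'ath and Lipparini \cite{CHL05} showed that $k=2$ suffices in \eqref{EqApprox} in a congruence modular variety. Thus all congruence identities are decidable for finite algebras in varieties of either kind. Freese and Valeriote \cite{FV09} proved that the tests for distributivity and modularity are EXPTIME-complete.

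The theorem of Cz\'edli and Horv\'ath was motivated by Gr\"atzer's question \cite{Gra70} whether every congruence identity is equivalent to a Mal'tsev condition. An effective positive answer would make \eqref{EqIntroSet} decidable, so our theorem excludes one even for finitely generated varieties (Corollary~\ref{CorMaltsev}). A negative answer to that question would not by itself give undecidability for finite algebras.

Other properties of finitely generated varieties are known to be undecidable. They include having a finite residual bound and having a finite equational basis, by McKenzie \cite{McK96a,McK96b}, and having definable principal subcongruences, by Moore \cite{Moo15}. We know of no earlier example given by a congruence identity, and our proof does not use these constructions.

The proof has a combinatorial part and an algebraic part. Suppose that a word contains the numbers $1,\ldots,k$ among its letters, and that a finite automaton is allowed to see only two of the numbers at a time. Section~\ref{SecWords} shows that one cannot decide whether, for every $k$, some word is accepted in all these views. Section~\ref{SecAlgebras} builds a finite algebra from the automaton. The numbers now name the steps of a chain as in \eqref{EqJoin}, and each coordinate of a power of the algebra sees two of those steps. A word accepted in all views gives a term which carries information from the far end of the chain to within one semicongruence step of its beginning. If such words exist for all $k$, the identity holds. If they are missing for one $k$, Section~\ref{SecFailure} constructs a finite algebra in which it fails. Section~\ref{SecMain} combines the two implications.

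Several ingredients have precedents. Algebras whose fibres collapse along the edges of an outer algebra go back to Polin's non-modular variety \cite{Pol77}, analysed by Day and Freese \cite{DF80}. Lattice identities which detect the characteristic of a module are classical; see \cite{HC78}. Running automata in parallel to encode a generation problem is an idea of Kozen \cite{Koz77}. An absorbing element which records incorrect computations is a standard device in \cite{McK96a,Mar07}.

\begingroup
\small
\tableofcontents
\endgroup

\section{The identity}\label{SecIdentity}

We regard an inequality $\lp\leqslant\lqq$ as the identity $\lp\wedge\lqq=\lp$. The lattice of equivalence relations on a set $X$ is denoted by $\Eq(X)$.

\subsection{The Fano inequality}

The following inequality distinguishes exponent two from exponent four:
\begin{equation}\label{EqFano}
(\eta_1\vee\eta_2)\wedge(\eta_3\vee\eta_4)\leqslant
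\bigl((\eta_1\vee\eta_3)\wedge(\eta_2\vee\eta_4)\bigr)\vee
\bigl((\eta_1\vee\eta_4)\wedge(\eta_2\vee\eta_3)\bigr).
\end{equation}

\begin{lemma}\label{LemFano}
\leavevmode
\begin{enumerate}
\item The subgroup lattice of an abelian group $N$ with $2N=0$ satisfies \eqref{EqFano}.
\item Let $N_1,N_2,N_3,N_4$ be the subgroups of $\mathbb Z_4^3$ generated respectively by $(1,0,0)$, $(0,1,0)$, $(0,0,1)$ and $(1,1,1)$. For $\eta_i=N_i$, the vector $(1,1,0)$ belongs to the left side of \eqref{EqFano} and not to the right side.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $v=v_1+v_2=v_3+v_4$ with $v_i\in\eta_i$. Then $v_1+v_3=v_2+v_4$ and $v_1+v_4=v_2+v_3$. These two elements belong to the two meets on the right, and their sum is $v$.

For (2), membership in the left side follows from $(1,1,0)=(1,1,1)-(0,0,1)$. The two meets on the right are generated by $(1,0,1)$ and $(0,1,1)$. Their join consists of the vectors $(x,y,x+y)$, and $1+1\ne0$ in $\mathbb Z_4$.
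\end{proof}

\subsection{Restriction to an interval}

In the variables $\alpha,\beta,\gamma,\delta$, define lattice terms
\begin{equation}\label{EqTerms}
\begin{aligned}
\kappa&=(\alpha\wedge\delta)\vee\bigl(\alpha\wedge(\beta\vee\gamma)\bigr),\\
\lambda&=\alpha\wedge\bigl(\beta\vee(\alpha\wedge(\gamma\vee\kappa))\bigr),\\
\mu&=\alpha\wedge(\beta\vee\gamma\vee\kappa).
\end{aligned}
\end{equation}
In every lattice,
\begin{equation}\label{EqOrder}
\alpha\wedge(\beta\vee\gamma)\leqslant\kappa\leqslant\lambda\leqslant\mu\leqslant\alpha.
\end{equation}
With four further variables $\xi_1,\ldots,\xi_4$, our identity is
\begin{equation}\label{EqE}
\text{the inequality \eqref{EqFano} with }\ \eta_i=(\xi_i\wedge\mu)\vee\lambda\quad(1\leqslant i\leqslant4).
\tag{E}
\end{equation}
It says that every interval $[\lambda,\mu]$ arising from \eqref{EqTerms} satisfies the Fano inequality. In a modular lattice $\kappa=\mu$, so this interval has one element and \eqref{EqE} holds.

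A variety with a constant $0$ satisfies \eqref{EqE} \emph{at $0$} if, for all congruences on its members, the class of $0$ for the left side is contained in the class of $0$ for the right side.

We shall restrict congruences to subsets in two ways.

\begin{lemma}\label{LemRestriction}
Let $B$ be an algebra.
\begin{enumerate}
\item If $K$ is a class of a congruence $\mu$, then restriction is a lattice homomorphism from the congruences below $\mu$ to $\Eq(K)$.
\item If a unary term operation retracts $B$ onto a subset $U$, then restriction is a lattice homomorphism $\Con B\to\Eq(U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Restriction preserves intersections. In (1), a chain witnessing a join stays in $K$ if it starts there. In (2), the retraction sends a chain with endpoints in $U$ to a chain inside $U$ with the same endpoints.
\end{proof}

\section{Words seen through pairs of numbers}\label{SecWords}

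Let $\Sigma$ be a finite alphabet containing no numbers. For a word $w$ over $\Sigma\cup\{1,\ldots,k\}$ and $1\leqslant i<j\leqslant k$, the \emph{view} $w_{ij}$ is obtained by deleting all numbers other than $i,j$, and then writing $1$ for $i$ and $2$ for $j$. All letters from $\Sigma$ are retained.

\begin{definition}
Let $L$ be a language over $\Sigma\cup\{1,2\}$, and let $k\geqslant2$. An \emph{$(L,k)$-word} is a word over $\Sigma\cup\{1,\ldots,k\}$ all of whose views belong to $L$. We call $L$ \emph{extensible} if an $(L,k)$-word exists for every $k\geqslant2$.
\end{definition}

A \emph{tile set} is a finite set of unit squares with coloured sides. It \emph{tiles} a region if translated copies of its members cover the region with equal colours on common sides. By Berger's theorem \cite{Ber66}, it is $\Pi^0_1$-complete to decide whether a tile set tiles the plane. By K\"onig's lemma, it tiles the plane if and only if it tiles every $n\times n$ square.

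\begin{theorem}\label{ThmWords}
From a tile set $T$ one can compute a finite automaton whose language is extensible if and only if $T$ tiles the plane. The alphabet $\Sigma$ can be chosen to have two letters.
\end{theorem}

\begin{proof}
We first use $\Sigma=T\cup\{\#\}$. Call a word an \emph{array} if every number in it is immediately preceded by a tile. That number is the \emph{label} of the tile; tiles need not be labelled. The symbols $\#$ divide an array into \emph{rows}, which may be empty. A row \emph{links $i$ to $j$} if it has two consecutive tiles labelled $i$ and $j$, in this order. An \emph{$i$-block} is a maximal non-empty set of consecutive rows each containing the label $i$. Consider the following conditions on a word over $\Sigma\cup\{1,\ldots,k\}$.
\begin{enumerate}[label=(A\arabic*)]
\item The word is an array. Each of $1,\ldots,k$ occurs in it, and none occurs twice in a row.
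\item Consecutive tiles in a row match horizontally. Tiles with the same label in consecutive rows match vertically, the later one being placed above the earlier.
\item For $i<j$, every $i$-block has a row linking $i$ to $j$.
\item For $i<j$, if one row of a $j$-block links $i$ to $j$, then all its rows do.
\end{enumerate}
Let $L$ consist of the words satisfying these conditions for $k=2$. An automaton can check them by storing the last letter and the last tile read; the labelled tiles and the presence of a link in the current and previous rows; whether the current $1$-block has had a link; and which numbers have occurred. Hence $L$ is regular, and an automaton for it can be computed from $T$.

A word is an array if and only if all its views are arrays, since a number and the letter preceding it survive together in some view. Passing from an array to a view preserves its rows, its tiles and the two chosen labels. Each remaining requirement mentions at most two numbers. Thus the $(L,k)$-words are exactly the words satisfying (A1)--(A4).

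\emph{From a tiling to words.}
Let $\tau\colon\mathbb Z^2\to T$ be a tiling, and fix $k$. The strictly increasing sequences of numbers from $\{1,\ldots,k\}$ form a finite tree under extension, with the empty sequence as root. Walk through this tree depth first, listing a vertex each time it is visited. Consecutive sequences in the list differ by the addition or removal of a last entry. If the $y$th sequence is $(i_1,\ldots,i_n)$, let the $y$th row be
\[
\tau(1,y)\,i_1\ \tau(2,y)\,i_2\ \cdots\ \tau(n,y)\,i_n.
\]
Condition (A1) holds by construction. A label common to consecutive rows occupies the same column in both, which gives (A2). An $i$-block is the part of the walk inside the subtree rooted at a sequence ending in $i$. It visits the extension of that sequence by each $j>i$, giving (A3). All sequences in a $j$-block agree up to their entry $j$, giving (A4).

\emph{From words to a tiling.}
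Take an $(L,2n)$-word, and choose a $1$-block $I_1$. Suppose that an $i$-block $I_i$ has been chosen, with $i<n$. By (A3) it has a row linking $i$ to $i+1$. Let $I_{i+1}$ be the $(i+1)$-block containing that row. By (A4), every row of $I_{i+1}$ links $i$ to $i+1$. In particular every such row contains $i$, so $I_{i+1}\subseteq I_i$.

It follows that every row of $I_n$ has $n$ consecutive tiles labelled $1,\ldots,n$. By (A3), the block $I_n$ has a row linking $n$ to $j$ for each of $j=n+1,\ldots,2n$. These rows are distinct, because the label $n$ occurs only once in a row. Hence $I_n$ has at least $n$ rows. By (A2), the tiles labelled $1,\ldots,n$ in its first $n$ rows tile an $n\times n$ square. If $L$ is extensible, this holds for every $n$.

\emph{The alphabet.}
Finally, replace the $l$th letter of $\Sigma$ by the code word $\mathtt a^l\mathtt b$, leaving numbers unchanged. This coding is injective and commutes with taking views. The image $L'$ of $L$ is effectively regular. If all views of a word belong to $L'$, then its letters $\mathtt a,\mathtt b$ form a sequence of code words, and no number interrupts a code word. Thus the $(L',k)$-words are precisely the codes of the $(L,k)$-words.
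\end{proof}

\section{Finite algebras which shorten chains}\label{SecAlgebras}

Throughout this section and the next, $L$ is a regular language over $\Sigma\cup\{1,2\}$. Fix a complete deterministic automaton for $L$, with set of states $Q$, initial state $q_0$ and set of accepting states $F$. We write $c\cdot w$ for the state reached from $c$ by reading $w$.

\subsection{The operations}

Let $C=Q\cup\{\bot,\top\}$, ordered so that $\bot$ is least, $\top$ is greatest and the members of $Q$ are pairwise incomparable. Let every letter send both $\bot$ and $\top$ to $\top$.

Let $P$ be the chain $\{0,1,2,3\}$. A pair $(p,p')\in P^2$ \emph{departs} if $p=0<p'$, and \emph{arrives} if $p<p'=3$. Only $(0,3)$ does both. For $c\in C$, put
\[
c[p,p']=
\begin{cases}
\top,&(p,p')=(0,3),\\
c\cdot1,&(p,p')\text{ departs and does not arrive},\\
c\cdot2,&(p,p')\text{ arrives and does not depart},\\
c,&\text{otherwise}.
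\end{cases}
\]
Also put
\[
\nu(p,p')=
\begin{cases}
0,&p=p',\\
2,&(p,p')=(0,3),\\
1,&\text{otherwise},
\end{cases}
\qquad
\nu_c(p,p')=
\begin{cases}
\min\{1,\nu(p,p')\},&c\in F,\\
\nu(p,p'),&c\notin F.
\end{cases}
\]

The algebra $A_L$ has underlying set $P\times\{0,1,2\}\times C\times\mathbb Z_4$. The components of $x=(p_x,h_x,c_x,v_x)$ are its \emph{position}, \emph{height}, \emph{state} and \emph{residue}. The operations are the constants $0=(0,0,\bot,0)$ and $\iota=(0,0,q_0,0)$, together with
\begin{align*}
x+y&=(p_x\vee p_y,\ h_x\vee h_y,\ c_x\vee c_y,\ v_x+v_y),\\
d(x,y,z)&=\bigl(p_x\vee(p_y\wedge p_z),\ h_x\vee(h_y\wedge h_z),\ d_C(c_x,c_y,c_z),\ 0\bigr),\\
u_\sigma(x)&=(0,\ 0,\ c_x\cdot\sigma,\ 0)\qquad(\sigma\in\Sigma),\\
g(x,y,z)&=(0,\ 0,\ c_x[p_y,p_z],\ 0),\\
m(y,z)&=(0,\ \nu(p_y,p_z),\ \bot,\ 0),\\
r(x,y,z)&=(p_y,\ \nu_{c_x}(p_y,p_z),\ \bot,\ 2v_z).
\end{align*}
Here $d_C(c,c',c'')=c$ if $c\in\{c',c''\}$, and $d_C(c,c',c'')=\top$ otherwise.

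Residues and the other three components are computed independently of each other. Hence
\[
A_L=H_L\times Z,
\]
where $H_L$ carries the first three components and $Z$ is term-equivalent to the group $\mathbb Z_4$. Positions depend only on positions, so $P$ is itself a quotient algebra of $H_L$.

\subsection{Groups and idempotents}

Write $x^\circ=4x$. In $A_L$ this term replaces the residue by zero and preserves the other components.

\begin{lemma}\label{LemStructure}
The variety $\HSP(H_L)$ is congruence distributive. Moreover, let $B\in\HSP(A_L)$ and $B^\circ=\{x^\circ\mid x\in B\}$. Then:
\begin{enumerate}
\item for $e\in B^\circ$, the set $G_e=\{x\in B\mid x^\circ=e\}$ is an abelian group under $+$, with zero $e$;
\item for all congruences $\alpha,\beta,\gamma,\delta$ of $B$, the congruences $\kappa$ and $\mu$ of \eqref{EqTerms} agree on $B^\circ$.
\end{enumerate}
\end{lemma}

\begin{proof}
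The algebra $H_L$ satisfies
\begin{equation}\label{EqJonsson}
d(x,x,y)=x=d(x,y,x),\qquad d(x,y,y)=d(y,x,x).
\end{equation}
Therefore $x$, $d(x,y,z)$, $d(x,z,z)$, $d(z,y,x)$, $z$ is a sequence of J\'onsson terms, and the first assertion follows from \cite{Jon67}.

The reduct $(A_L;+,0)$ is a commutative monoid satisfying $x+x^\circ=x$. The same is then true of $B$, and it follows that
\[
x^\circ+x^\circ=x^\circ=(x^\circ)^\circ,\qquad (x+y)^\circ=x^\circ+y^\circ.
\]
This proves (1), the inverse of $x$ being $3x$.

The identity $d(x,y,z)^\circ=d(x,y,z)$ holds in $A_L$, as do the identities \eqref{EqJonsson} with $x^\circ,y^\circ$ substituted for $x,y$. Thus $(B^\circ;d)$ is an algebra with J\'onsson terms. By Lemma~\ref{LemRestriction}(2), restriction is a homomorphism from $\Con B$ to the distributive lattice $\Con(B^\circ;d)$. The terms $\kappa$ and $\mu$ agree in every distributive lattice, which proves (2).
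\end{proof}

\subsection{The term associated with a word}

Fix $k\geqslant2$. In variables $x_0,\ldots,x_k$, define terms
\begin{equation}\label{EqPartialSums}
e_j=x_0^\circ+\cdots+x_j^\circ\quad(0\leqslant j\leqslant k),
\qquad
s=\sum_{j=1}^k m(e_{j-1},e_j).
\end{equation}
For a word $w$ over $\Sigma\cup\{1,\ldots,k\}$, define a term $W_w$ by induction on its length. The empty word gives $\iota$, and
\[
W_{w\sigma}=u_\sigma(W_w)\quad(\sigma\in\Sigma),\qquad
W_{wj}=g(W_w,e_{j-1},e_j)\quad(1\leqslant j\leqslant k).
\]

\begin{lemma}\label{LemShortcut}
If $w$ is an $(L,k)$-word, then $A_L$ satisfies
\begin{equation}\label{EqShortcut}
r(W_w,e_0,x_0+e_k)+e_0+s=2x_0+s.
\end{equation}
\end{lemma}

\begin{proof}
Assign elements of $A_L$ to the variables. Let $p_0\leqslant\cdots\leqslant p_k$ be the positions of $e_0,\ldots,e_k$, and let $c$ be the state of $W_w$. Both sides of \eqref{EqShortcut} have the position and state of $x_0$, and twice its residue. Their heights agree provided that
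\begin{equation}\label{EqHeights}
\nu_c(p_0,p_k)\leqslant\max_{1\leqslant j\leqslant k}\nu(p_{j-1},p_j).
\end{equation}
If $p_0=p_k$, the left side is zero. Otherwise the right side is at least one, and it is two if some step $(p_{j-1},p_j)$ equals $(0,3)$. It remains to consider the case in which $(p_0,p_k)=(0,3)$ and no step equals $(0,3)$.

In this case exactly one step, say the $i$th, departs, and exactly one, say the $j$th, arrives. Moreover $i<j$. In the evaluation of $W_w$, the automaton therefore reads $1$ at each occurrence of $i$, reads $2$ at each occurrence of $j$, and ignores all other numbers. Hence $c=q_0\cdot w_{ij}\in F$. Thus $\nu_c(0,3)=1$, and \eqref{EqHeights} holds.
\end{proof}

Since $m(y,y)=0$, any semicongruence containing all the pairs $(e_{j-1},e_j)$ contains $(s,0)$. In this sense $s$ is one step from $0$, however large $k$ is.

\begin{theorem}\label{ThmHolds}
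If $L$ is extensible, then $\HSP(A_L)$ satisfies \eqref{EqE} as a congruence identity.
\end{theorem}

\begin{proof}
Let $B\in\HSP(A_L)$ and $\alpha,\beta,\gamma,\delta\in\Con B$. We first prove that
\begin{equation}\label{EqClaim}
(a,b)\in\mu\quad\Longrightarrow\quad(a^\circ,b^\circ)\in\kappa\ \text{ and }\ (2a,2b)\in\lambda.
\end{equation}
The first conclusion is Lemma~\ref{LemStructure}(2). It shows that $a$ and $b$ are $\kappa$-related to $a+b^\circ$ and $b+a^\circ$, respectively. Since $\kappa\leqslant\lambda\leqslant\mu$, we may replace them by these elements and assume that $a^\circ=b^\circ$.

Choose a chain $a=z_0,\ldots,z_k=b$, with $k\geqslant2$, and assign to each step one of $\beta,\gamma,\kappa$ containing it. Evaluate the terms \eqref{EqPartialSums} at $x_j=z_j$. Since
\[
e_{j-1}=e_{j-1}+z_{j-1}^\circ,\qquad e_j=e_{j-1}+z_j^\circ,
\]
the pair $(e_{j-1},e_j)$ belongs to the congruence assigned to the $j$th step.

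\emph{The far end of the chain.}
All the elements $z_j+e_k$ lie in the group $G_{e_k}$. The restrictions of $\beta\vee\gamma$ and $\kappa$ to this group are group congruences, so they permute. Hence there is an element $z$ with
\[
(a+e_k,z)\in\beta\vee\gamma,\qquad(z,b+e_k)\in\kappa.
\]
As $(a,b)\in\alpha$ and $\kappa\leqslant\alpha$, the first pair also belongs to $\alpha$. By \eqref{EqOrder} it belongs to $\kappa$. Consequently
\begin{equation}\label{EqFar}
(a+e_k,b+e_k)\in\kappa.
\end{equation}

\emph{Returning to the beginning.}
Choose an $(L,k)$-word $w$. Apply \eqref{EqShortcut} once with $x_0=a$ and once with $x_0=b$, keeping $x_j=z_j$ for $j\geqslant1$. The elements $e_j$, $s$ and $W_w$ are the same in both evaluations, because $a^\circ=b^\circ$. Thus \eqref{EqFar} gives $(2a+s,2b+s)\in\kappa$.

Group the summands of $s$ according to the congruences assigned to their steps, writing $s=s_\beta+s_\gamma+s_\kappa$. Since $m(y,y)=0$, the three sums are related to $0$ by $\beta$, $\gamma$ and $\kappa$, respectively. Every pair $(2a+y,2b+y)$ belongs to $\alpha$. Removing the three sums in turn, we obtain
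\begin{align*}
(2a+s_\beta+s_\gamma,\ 2b+s_\beta+s_\gamma)&\in\kappa,\\
(2a+s_\beta,\ 2b+s_\beta)&\in\alpha\wedge(\gamma\vee\kappa),\\
(2a,\ 2b)&\in\alpha\wedge\bigl(\beta\vee(\alpha\wedge(\gamma\vee\kappa))\bigr)=\lambda.
\end{align*}
This proves \eqref{EqClaim}.

\emph{The interval.}
Pass to $B/\lambda$, and let $K$ be a class of $\mu/\lambda$. By \eqref{EqClaim}, it lies in a single group $G_e$ of this quotient and is a coset of a subgroup $N$ with $2N=0$. Every congruence below $\mu/\lambda$ partitions $K$ into cosets of a subgroup of $N$. By Lemmas~\ref{LemRestriction}(1) and~\ref{LemFano}(1), any four such congruences satisfy \eqref{EqFano} after restriction to $K$. This holds for every class $K$, so the interval $[\lambda,\mu]$ satisfies \eqref{EqFano}.
\end{proof}

\section{A chain which cannot be shortened}\label{SecFailure}

\begin{theorem}\label{ThmFails}
If $L$ is not extensible, then \eqref{EqE} fails at $0$ in a finite member of $\HSP(A_L)$.
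\end{theorem}

Fix $k\geqslant2$ for which there is no $(L,k)$-word. We construct an algebra with one coordinate for each view, equip it with a semicongruence, and attach a subgroup of $\mathbb Z_4^3$ to each of its elements. The theorem is proved in Subsection~\ref{SubsecCongruences}.

\subsection{The algebra of views}

Let $\Pi=\{(i,j)\mid1\leqslant i<j\leqslant k\}$. For $\pi=(i,j)\in\Pi$ and $0\leqslant t\leqslant2k$, put
\[
p_\pi(t)=\bigl|\{2i,\,2j-1,\,2j\}\cap\{0,\ldots,t\}\bigr|\in P.
\]
The three listed numbers are distinct. Thus $p_\pi$ is monotone and changes by at most one when $t$ changes by one. We have $p_\pi(0)=p_\pi(1)=0$ and $p_\pi(2k)=3$. Furthermore,
\begin{equation}\label{EqCrossing}
\begin{aligned}
(p_\pi(t),p_\pi(t'))\text{ departs}&\quad\Longleftrightarrow\quad t<2i\leqslant t',\\
(p_\pi(t),p_\pi(t'))\text{ arrives}&\quad\Longleftrightarrow\quad t<2j\leqslant t'.
\end{aligned}
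\end{equation}

Let $\Gamma\subseteq C^\Pi$ consist of the constant tuple $\vec\bot$, all tuples having an entry $\top$, and the tuples
\[
\vec c(w)=(q_0\cdot w_{ij})_{(i,j)\in\Pi},
\]
where $w$ is a word over $\Sigma\cup\{1,\ldots,k\}$. By the choice of $k$,
\begin{equation}\label{EqReject}
\text{every member of $\Gamma$ has an entry outside $F$.}
\end{equation}
Put
\[
Y=\{0,\ldots,2k\}\times\{0,1,2\}^\Pi\times\Gamma.
\]
We call $t$ the \emph{time} of $(t,\vec h,\vec c)\in Y$. Identify this element with the element of $P\times H_L^\Pi$ whose first coordinate is $\min\{t,1\}$ and whose coordinate at $\pi$ is $(p_\pi(t),h_\pi,c_\pi)$. This identification is injective, since each increase of $t$ increases at least one of the positions.

\begin{lemma}\label{LemSubalgebra}
The set $Y$ is a subalgebra of $P\times H_L^\Pi$.
\end{lemma}

\begin{proof}
All positions are monotone functions of time which vanish at time zero. Hence $+$ acts on times by $t\vee t'$, the operation $d$ acts by $t\vee(t'\wedge t'')$, and $r$ returns the time of its second argument. The other operations return time zero. Heights are unrestricted, so only the state tuples remain to be checked.

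The constants and the operations $m,r$ give $\vec\bot$ or the tuple of the empty word. For addition, $\vec\bot$ is neutral, an entry $\top$ is retained, and the join of two different tuples $\vec c(w),\vec c(w')$ has an entry $\top$. The operation $d$ returns its first state tuple or a tuple with an entry $\top$. The operation $u_\sigma$ sends $\vec c(w)$ to $\vec c(w\sigma)$, and sends all other members of $\Gamma$ to tuples with an entry $\top$.

Finally, consider $g(x,y,z)$, where $y,z$ have times $t,t'$, and put
\[
J=\{i\mid 1\leqslant i\leqslant k,\ t<2i\leqslant t'\}.
\]
We apply \eqref{EqCrossing}. If $J$ is empty, the state tuple of $x$ is returned. If $J$ contains $i<j$, the result has entry $\top$ at $(i,j)$. If $J=\{i\}$, then $\vec c(w)$ is sent to $\vec c(wi)$, and the other members of $\Gamma$ are sent to tuples with an entry $\top$.
\end{proof}

Define a relation $S$ on $Y$ by
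\[
(t,\vec h,\vec c)\mathrel S(t',\vec h',\vec c\,')
\quad\Longleftrightarrow\quad
|t-t'|\leqslant1\ \text{ and }\ |h_\pi-h'_\pi|\leqslant1\text{ for all }\pi\in\Pi.
\]
Put $M=\mathbb Z_4^3$, and assign to each $y\in Y$ the subgroup
\[
D(y)=
\begin{cases}
0,&0\mathrel Sy,\\
M,&y\text{ has time }2k,\\
2M,&\text{otherwise}.
\end{cases}
\]
Thus $D(y)\supseteq2M$ precisely when $y$ has time at least two or has a height equal to two.

\begin{lemma}\label{LemCompatible}
The relation $S$ is a semicongruence on $Y$. For all $x,y,z\in Y$,
\begin{equation}\label{EqSubgroups}
D(x)+D(y)\subseteq D(x+y),\qquad 2D(z)\subseteq D(r(x,y,z)).
\end{equation}
\end{lemma}

\begin{proof}
Reflexivity is clear. A lattice polynomial on integers changes by at most one when each argument changes by at most one. This proves compatibility for all times, and for the heights produced by all operations other than $m$ and $r$.

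For these two operations, we must exclude heights $0$ and $2$ occurring at the same coordinate for $S$-related arguments. Whatever the states are, height $2$ requires the pair of positions $(0,3)$, and height $0$ requires a pair $(p,p)$. Corresponding positions of $S$-related elements differ by at most one. We would therefore have both $p\leqslant1$ and $p\geqslant2$, which is impossible.

The first inclusion in \eqref{EqSubgroups} holds because addition does not decrease times or heights. For the second, $2D(z)=0$ unless $z$ has time $2k$. Suppose that it does; we must show that $D(r(x,y,z))\supseteq2M$. If $y$ has time at least two, so does $r(x,y,z)$. Otherwise the positions of $y,z$ form the pair $(0,3)$ at every $\pi\in\Pi$. By \eqref{EqReject}, the state of $x$ lies outside $F$ at some $\pi$. At that coordinate $r(x,y,z)$ has height two.
\end{proof}

\subsection{The congruences}\label{SubsecCongruences}

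\begin{proof}[Proof of Theorem~\ref{ThmFails}]
Regard $M$ as the algebra $Z^3$. By Lemmas~\ref{LemSubalgebra} and~\ref{LemCompatible},
\[
B=\{(y,y',v)\in Y\times Y\times M\mid y\mathrel Sy'\}
\]
is a finite member of $\HSP(A_L)$. Define equivalence relations on $B$ by requiring equality of the following data:
\[
\alpha\colon(y,y'),\qquad
\beta\colon(y,v),\qquad
\gamma\colon(y',v),\qquad
\delta\colon\bigl(y,y',v+D(y')\bigr).
\]
The first three are kernels of projections. The relation $\delta$ is compatible with $+$ and $r$ by \eqref{EqSubgroups}, and with the other operations because they return residue zero. Hence all four are congruences.

Both $\beta$ and $\gamma$ preserve $v$, so $\alpha\wedge(\beta\vee\gamma)$ is the equality relation. Since $\delta\leqslant\alpha$, we have $\kappa=\delta$. Let
\[
K=\{(0,0,v)\mid v\in M\}
\]
be the $\alpha$-class of the constant $0$.

\emph{The set $K$ is a class of $\mu$.}
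Put $y_t=(t,\vec0,\vec\bot)\in Y$, so that $y_0=0$. For $t<2k$,
\[
(y_t,y_t,v)\mathrel\beta(y_t,y_{t+1},v)\mathrel\gamma(y_{t+1},y_{t+1},v).
\]
Thus $(0,0,v)$ is related by $\beta\vee\gamma$ to $(y_{2k},y_{2k},v)$. Since $D(y_{2k})=M$, the latter elements are all $\delta$-related as $v$ varies. Any two elements of $K$ are therefore related by $\alpha\wedge(\beta\vee\gamma\vee\delta)=\mu$.

\emph{The congruence $\lambda$ is equality on $K$.}
Both $\gamma$ and $\delta$ preserve $y'$ and the coset $v+D(y')$. Hence $\alpha\wedge(\gamma\vee\kappa)=\delta$, and $\lambda=\alpha\wedge(\beta\vee\delta)$. Along a chain of $\beta$- and $\delta$-steps starting in $K$, the first coordinate remains $0$. The second coordinate $y'$ then satisfies $0\mathrel Sy'$, so $D(y')=0$. No step of the chain can change $v$.

Now take the subgroups $N_i$ of Lemma~\ref{LemFano}(2), and let $\xi_i$ be the congruence defined by equality of $(y,y',v+N_i)$. By Lemma~\ref{LemRestriction}(1), the congruence $\eta_i=(\xi_i\wedge\mu)\vee\lambda$ partitions $K$ into the cosets of $N_i$. The same two lemmas show that $0$ is related to $(0,0,(1,1,0))$ by the left side of \eqref{EqE} and not by the right side.
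\end{proof}

\section{The undecidability theorem}\label{SecMain}

\begin{theorem}[Undecidability theorem]\label{ThmMain}
There is a finite signature for which the following problem is $\Pi^0_1$-complete, and hence undecidable: given a finite algebra $A$, determine whether $\HSP(A)$ satisfies \eqref{EqE} as a congruence identity. The same is true of satisfaction of \eqref{EqE} at $0$. Both problems remain $\Pi^0_1$-complete for algebras $H\times Z$, where $\HSP(H)$ is congruence distributive and $Z$ is a fixed algebra term-equivalent to $\mathbb Z_4$.
\end{theorem}

\begin{proof}
Given a tile set $T$, compute the automaton of Theorem~\ref{ThmWords} with $\Sigma=\{\mathtt a,\mathtt b\}$, and let $L$ be its language. The tables of $A_L=H_L\times Z$ can be computed from this automaton. Its signature and the factor $Z$ do not depend on $T$, and $\HSP(H_L)$ is congruence distributive by Lemma~\ref{LemStructure}. If $T$ tiles the plane, then $\HSP(A_L)$ satisfies \eqref{EqE} by Theorem~\ref{ThmHolds}. If it does not, then \eqref{EqE} fails at $0$ by Theorem~\ref{ThmFails}. Berger's theorem gives $\Pi^0_1$-hardness of both problems.

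For the upper bound, write \eqref{EqE} as $\lp\leqslant\lqq$. Suppose that a pair belongs to $\lp$ and not to $\lqq$, for some congruences on a member of $\HSP(A)$. Its membership in $\lp$ is witnessed by finitely many elements. Restrict the congruences to the subalgebra generated by these elements, which is finite. The pair still belongs to $\lp$ and still does not belong to $\lqq$. The finite members of $\HSP(A)$ can be enumerated as quotients of subalgebras of finite powers of $A$. Hence failure is recursively enumerable, and so is failure at $0$.
\end{proof}

\subsection{The number of steps}

Continue to write \eqref{EqE} as $\lp\leqslant\lqq$. If it fails in $\HSP(A)$, let $\ell(A)$ be the least $k\geqslant2$ for which $\lp^{(k)}\subseteq\lqq$ fails there.

\begin{corollary}\label{CorSteps}
For finite algebras $A$ in the signature of Theorem~\ref{ThmMain} whose varieties fail \eqref{EqE}, no computable function of $|A|$ bounds $\ell(A)$. No computable function of $|A|$ bounds the size of the smallest member of $\HSP(A)$ whose congruence lattice fails \eqref{EqE}.
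\end{corollary}

\begin{proof}
A bound on $\ell(A)$ would reduce \eqref{EqE} to a single inclusion \eqref{EqApprox}, which is decidable by the Pixley--Wille algorithm. A bound $n$ on the size would reduce it to checking the quotients of the finite free algebra on $n$ generators. Either conclusion contradicts Theorem~\ref{ThmMain}.
\end{proof}

Table~\ref{TabSteps} compares this with the known bounds.

\begin{table}[H]
\centering
\small
\caption{The number $k$ of steps sufficient to test a congruence identity.}
\label{TabSteps}
\begin{tabular}{@{}lll@{}}
\toprule
Variety & Sufficient $k$ & Source\\
\midrule
Congruence $n$-permutable & $n$ & \eqref{EqJoin}\\
Congruence modular & $2$ & \cite{CHL05}\\
Generated by a finite algebra $A$ & no computable bound in $|A|$ & Corollary~\ref{CorSteps}\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Mal'tsev conditions}

A \emph{strong Mal'tsev condition} asserts the existence of finitely many terms satisfying finitely many identities. A \emph{Mal'tsev condition} is the disjunction of a sequence of successively weaker strong conditions. Call it \emph{effective} if the sequence is computable, as it is for the conditions of J\'onsson and Day.

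\begin{corollary}\label{CorMaltsev}
No effective Mal'tsev condition is equivalent to \eqref{EqE}, even among varieties generated by a finite algebra of finite signature.
\end{corollary}

\begin{proof}
A strong Mal'tsev condition can be tested in a finite algebra by listing its term operations of the required arities. An effective condition equivalent to \eqref{EqE} would therefore make the $\Pi^0_1$-complete set of Theorem~\ref{ThmMain} recursively enumerable.
\end{proof}

Two related questions are not settled here. Our theorem fixes the identity and varies the algebra, and we do not know whether a single finite algebra can generate a variety with an undecidable set of congruence identities. We also do not know whether the inductive and deductive ranks of \cite{CGJMS26} can be computed from a finite generator.

\end{document}
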